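\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsubsection}
\newtheorem{introthm}[subsection]{Theorem}
\newtheorem{introcor}[subsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{introdef}[subsection]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\brQ}{\breve{\mathbb Q}_p}
\newcommand{\calM}{\mathcal M}
\newcommand{\calC}{\mathcal C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Rational models for compatible systems]{Rational models for the compatible systems associated to abelian varieties}
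\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kisin and Zhou, the Weil--Deligne representations of an abelian variety at a semistable place $v|p$, with values in the Mumford--Tate group $G$, lie in one conjugacy class over $\C$. We replace this class by a representation over a number field, and conjugacy over $\C$ by conjugacy over the prime-to-$p$ adeles. If $G$ is quasi-split at $p$, the field is $\Q$, and after an arbitrarily small conjugation Frobenius and monodromy act on Betti cohomology with coefficients in $\Z[1/p]$. For arbitrary reduction one can use a cyclotomic field depending only on $p$ and the dimension. Both results extend to $1$-motives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A\neq0$ be an abelian variety over a number field $E\subset\C$, and put $V=H^1(A(\C),\Q)$. Fix a polarization, let $G\subset\GSp(V)$ be the Mumford--Tate group, and let $c$ be the similitude character. By Deligne \cite{De}, the absolute Galois group $\Gamma_E$ acts on the Hodge tensors of $A$ through a finite quotient. The elements of $\GSp(V)$ which act on these tensors as some element of $\Gamma_E$ does form the motivic Galois group $\tilde G$. Its identity component is $G$, and $\tilde G=G$ after a finite extension of $E$.

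Let $v|p$ be a place of $E$. We write $K=E_v$, $q$ for the size of its residue field, $W_K$ for its Weil group, and $\alpha:W_K\to\Z$ for the degree, normalized so that arithmetic Frobenius has degree $1$. Let $\A=\A_f^p$. Then \'etale cohomology gives a representation
$$\rho:W_K\to\tilde G(\A).$$

Suppose that $\tilde G=G$ and that $A$ is semistable at $v$. Kisin and Zhou \cite[Theorem 1.2]{KZ2} proved that the $\ell$-adic Weil--Deligne representations of $A$ at $v$ lie in a single $G(\C)$-conjugacy class, which is stable under $\mathrm{Aut}(\C)$. This leaves open whether the class has a rational point. It also does not see the $G(\Q_\ell)$-conjugacy classes of these representations, or the lattices on which they act. The following notion takes account of all three.

Choose a uniformizer $\varpi$ of $K$ and compatible roots $\varpi^{1/m}$ for $p\nmid m$. Define $t:W_K\to\widehat\Z^p$ by $w(\varpi^{1/m})=e^{2\pi i t(w)/m}\varpi^{1/m}$.

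\begin{introdef}\label{def:model}
Let $F$ be a number field and $\A_F=\A\otimes F$. A \emph{model} of $\rho$ over $F$ consists of a homomorphism $r:W_K\to\tilde G(F)$ with open kernel, an element $N\in\mathrm{Lie}\,G_F$ satisfying $\mathrm{Ad}(r(w))N=q^{\alpha(w)}N$, and an element $g\in G(\A_F)$, such that
$$g^{-1}\rho(w)g=\exp\big(c(g)t(w)N\big)\,r(w)\qquad\text{for all }w\in W_K.$$
The model is \emph{strict} if $c(g)\in F^\times$ and $g$ lies in the closure of $G(F)$ in $G(\A_F)$.
\end{introdef}

The factor $c(g)$ appears because $t$ naturally has values in $\A(1)$, on which $g$ acts. In a strict model it can be absorbed into $N$. Replacing $g$ by $g\gamma$ with $\gamma\in G(F)$, one can also move $g$ into any given neighbourhood of $1$. Our first result is:

\begin{introthm}\label{thm:A}
Suppose that $\tilde G=G$ and that $A$ is semistable at $v$. Let $F$ be a totally real field, for example $\Q$.
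\begin{enumerate}
\item If $G$ is quasi-split over $F_{\mathfrak p}$ for all $\mathfrak p|p$, then $\rho$ has a strict model over $F$.
\item For arbitrary $G$, suppose that Frobenius has connected centralizer in $G$. Then $\rho$ has a model over $F$ if and only if the geometric conjugacy class of Frobenius meets $G(F_{\mathfrak p})$ for all $\mathfrak p|p$. In that case it has a strict model.
\end{enumerate}
\end{introthm}

Part (1) applies with $F=\Q$ at all but finitely many places. The centralizer in (2) is connected if $G^{\mathrm{der}}$ is simply connected, or if $A[m]\subset A(K)$ for some $m\geq3$ prime to $p$.

To make the theorem concrete, let $\sigma\in W_K$ be an arithmetic Frobenius with $t(\sigma)=0$, and let $\tau$ be an inertia element with $t(\tau)=1$. Give $G$ the integral structure defined by $H^1(A(\C),\Z)$. Taking $g$ close to $1$, we obtain:

\begin{introcor}\label{cor:lattice}
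Suppose that $\tilde G=G$, that $A$ is semistable at $v$, and that $G_{\Q_p}$ is quasi-split. For every $m$ prime to $p$ there is $g\in G(\widehat\Z^p)$, congruent to $1$ modulo $m$, such that
$$g^{-1}\rho(\sigma)g,\quad g^{-1}\rho(\tau)g\ \in\ G(\Z[1/p]).$$
\end{introcor}

Without semistability, $\rho(W_K)$ may span a definite quaternion algebra, and then there is no model over a real field. Nevertheless the coefficient field can be bounded uniformly. Let $d$ be the least common denominator of the Newton slopes of the abelian part of the potentially semistable reduction of $A$.

\begin{introthm}\label{thm:B}
Let $A$, $E$ and $v$ be arbitrary.
\begin{enumerate}
\item There is an integer $n$, depending only on $\dim A$, such that $\rho$ has a model over $\Q(\mu_{p^n-1})$. If $d=1$, it has a strict model over $\Q$.
\item Let $F$ be a CM field with $2d\mid[F_{\mathfrak p}:\Q_p]$ for all $\mathfrak p|p$. Then $\rho$ has a model over $F$ after twisting $(V_F,\tilde G_F)$ by a class in $H^1(F,G)$ which is trivial at all places not dividing $p$.
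\item Under any embedding $F\to\C$, a model over $F$ is $G(\C)$-conjugate to the $\ell$-adic Weil--Deligne representation of $A$ at $v$, for every $\ell$ including $\ell=p$.
\end{enumerate}
\end{introthm}

In particular this contains \cite[Conjecture 1.1]{KZ2} for abelian varieties. The best statement one could hope for is that a model over $F$ exists as soon as the geometric class has a point over every completion of $F$. Theorem \ref{thm:A}(2) is of this form. In \S\ref{ssec:example} we show that the statement is false in general, even when the class has a point over $F$ itself. The same example shows that $2d$ cannot be replaced by $d$ in Theorem \ref{thm:B}(2). We do not determine the exact set of admissible fields for every ramified $A$, and we make no claim about motives which are not of abelian type. In \S5 we extend the existence of models to $1$-motives.

The theorem of Kisin and Zhou was preceded by work of Noot \cite{No} and by \cite{KZ1}. For good reduction, and under conditions on the level at $p$, a rational element conjugate to Frobenius in each $G(\Q_\ell)$ is obtained from a CM lift in \cite{Ki} and \cite[Proposition 2.3.3]{KZ2}. Our proof of Theorem \ref{thm:A} builds on that method. Ito and Zou \cite{IZ} prove an integral form of strong compatibility at semistable places, with conjugacy over $\bar\Z_\ell$ for all but finitely many $\ell$. Corollary \ref{cor:lattice} gives conjugacy over $\Z_\ell$ for every $\ell\neq p$. We use as inputs Milne's rationality conjecture and the Hodge conjecture for CM abelian varieties, established in the recent preprints \cite{O1,O2}. That these imply the rationality of Frobenius classes at good places is observed in \cite{HTS}.

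We now describe the argument. A theorem of Madapusi Pera transports the Hodge tensors of $A$ to its Raynaud $1$-motive. On the lattice and toric parts, the Weil group and the monodromy already act by rational matrices. On the abelian part $B$, the Weil group acts by quasi-isogenies of the reduction $B_0$. So one has to find an $F$-structure on $H^1(B_0,\A_F)$ which contains the Hodge tensors and is stable under these quasi-isogenies.

In the semistable case we take the Betti cohomology of a second lift of $B_0$, to which the quasi-isogenies extend. The two lifts are points of one $p$-adic period domain. This domain is connected, and that is the reason why $g$ can be taken close to $1$. In the ramified case there may be no such lift. We then twist the motive of $B_0$ by a CM motive with coefficients in $F$, chosen so that all slopes cancel. This adapts a construction of Langlands and Rapoport \cite{LR}.

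In \S2 we attach a motive over $\bar{\mathbb F}_p$ to $A$ and $v$. Theorem \ref{thm:A} is proved in \S3, and the proof of Theorem \ref{thm:B} is completed in \S4.

\section{The motive of the special fiber}

We fix an isomorphism $\C_p\cong\C$ compatible with the chosen embeddings of $\bar E$, and put $k=\bar{\mathbb F}_p$. Our conventions are cohomological: a Hodge cocharacter acts on $H^{a,b}$ by $z^a$. We trivialize $\Q(1)$ by $2\pi i$. The group $G$ acts on $\Q(-1)$ through $c$.

\subsection{Raynaud's uniformization}

\subsubsection{}
Let $\mathsf M$ be a $1$-motive over $K$. Raynaud \cite[\S4]{Ra} attaches to it, functorially, a $1$-motive $M=[Y\to\tilde B]$ and a Galois equivariant isomorphism $H^1(\mathsf M,\A_f)\cong H^1(M,\A_f)$. Here $\tilde B$ is an extension of an abelian variety $B$ with potentially good reduction by a torus, whose character group we denote by $X$. Let $B_0/k$ be the reduction of $B$. The graded pieces of the weight filtration on $H^1(M,\Q)$ are
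$$V_0=\Hom(Y,\Q),\qquad V_1=H^1(B(\C),\Q),\qquad V_2=X\otimes\Q(-1).$$

The group $W_K$ acts rationally on $V_0$ and $V_2$. It acts on $V_1\otimes\A=H^1(B_0,\A)$ through quasi-isogenies of $B_0$, obtained by composing its semilinear action on $B_0$ with powers of Frobenius. We write $u(w)$ for the sum of these three actions. The valuation pairing $Y\otimes X\to\Q$ gives, with the appropriate sign, a $\Q$-linear map $N_0:V_2\to V_0$. It is bijective if $\mathsf M$ is an abelian variety.

\begin{lemma}\label{lem:raynaud}
The weight filtration on $H^1(M,\A)$ has a splitting, functorial in $\mathsf M$, in which $w\in W_K$ acts as $\exp(t(w)N_0)u(w)$.
\end{lemma}

\begin{proof}
After an isogeny the valuation pairing is integral. By \cite[\S\S4.5--4.6]{Ra}, the map $Y\to\tilde B$ is then the sum of a map to the torus, given by powers of $\varpi$, and a map defining a $1$-motive $M_1$ with potentially good reduction. The roots of $\varpi$ identify $H^1(M,\A)$ with $H^1(M_1,\A)$, and the two actions of $w$ differ by $\exp(t(w)N_0)$.

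Every point of a semi-abelian variety over $k$ is torsion. Hence the reduction of $M_1$ splits up to isogeny. The splitting is unique, since there are no nonzero morphisms between pieces of different weights. It is therefore functorial and stable under $W_K$.
\end{proof}

\subsection{Hodge tensors at the boundary}

Until \S5 we take $\mathsf M=A_K$.

\begin{prop}\label{prop:boundary}
There is an identification $V=V_0\oplus V_1\oplus V_2$ with the following properties.
\begin{enumerate}
\item The Hodge structure of the right hand side is given by a homomorphism $h:\mathbb S\to G_{\mathbb R}$. In particular the cocharacter $\lambda$ which acts on $V_i$ by $z^i$ factors through $G$. The symplectic form on $V_1$ is a rational multiple of a polarization of $B$.
\item There is $g_0\in G(\A)$ in the closure of $G(\Q)$, with $c(g_0)\in\Q^\times$, such that
$$g_0^{-1}\rho(w)g_0=\exp(t(w)N_0)u(w).$$
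\item Up to $G(\Q_p)$-conjugacy, the Galois action on $V\otimes\Q_p$ preserves the weight filtration, and induces the natural action on each $V_i\otimes\Q_p$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $A$ does not have potentially good reduction. It defines the point $x=[h_A,1]$ of the Shimura variety $\Sh_{\mathrm K}$ for $G$, where $\mathrm K=\mathrm K_p\mathrm K^p$ is neat and $\mathrm K_p$ is a lattice stabilizer. The point $x$ specializes into the boundary of the integral toroidal compactification of \cite{MP}. Let $\mathcal R$ be the complete local ring at the specialization, and let $\mathcal U$ be the complement of the boundary in $\mathrm{Spec}\,\mathcal R[1/p]$.

We use the following facts from \cite[Theorem 4.1.5]{MP}; see also \cite[Proposition 3.1.5]{KZ2}. The ring $\mathcal R$ is normal, and the boundary strata are flat over $\Z_p$. Moreover $\mathcal R$ is a complete local ring of a torus embedding of an integral model of a boundary mixed Shimura variety $\Sh_\Phi$. This identification is compatible with the charts of Faltings--Chai, and in characteristic $0$ with those of Pink \cite[\S12]{Pi}.

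Thus $\mathcal U$ maps to both $\Sh_{\mathrm K}$ and $\Sh_\Phi$, and the abelian scheme on $\mathcal U$ is obtained from the $1$-motive on $\mathcal U$ by Mumford's construction. In particular the two have the same $\A_f$-cohomology, compatibly with Weil pairings. Over $\C$, Pink's chart has the form $[z,a]\mapsto[z,ag_\Phi]$ with $g_\Phi\in G(\A_f)$. It matches the $G$-invariant tensors and the level structures on the two sides. It also induces a map $\pi_0(\Sh_\Phi)\to\pi_0(\Sh_{\mathrm K})$ of finite \'etale schemes over the reflex field.

The scheme $\mathcal U$ is irreducible, and its closure contains boundary points of characteristic $0$. Hence the tensors, the level structures, and the two maps to $\pi_0(\Sh_{\mathrm K})$ agree on all of $\mathcal U$.

Now specialize at $x$, which maps to a point $[z,a]$ of $\Sh_\Phi$ whose $1$-motive is $M$. We obtain an isomorphism $H^1(M,\Q)\cong V$ under which the $G$-invariant tensors are Hodge tensors of $M$. Raynaud's isomorphism becomes an element $g'\in\mathrm K(ag_\Phi)^{-1}$ with $c(g')\in\Q^\times$. The equality of connected components gives $ag_\Phi\in G(\Q)\mathrm K$, so $g'\in\mathrm K\,G(\Q)$. The coset $g'G(\Q)$ does not depend on $\mathrm K^p$. Hence the prime-to-$p$ part of $g'$ lies in the closure of $G(\Q)$.

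The weight filtration of $M$ is a tensor filtration on $\Rep G$, so it is split by a rational cocharacter $\lambda$ of $G$. This gives (1) and (3).

For (2), the splitting of Lemma \ref{lem:raynaud} corresponds to $\theta\lambda\theta^{-1}$ for a unique $\theta\in\GL(V)(\A)$ which preserves the filtration and is the identity on graded pieces. Choose $w$ with $t(w)=0$, $\alpha(w)\ne0$ and $\rho(w)\in G(\A)$. Then $\theta u(w)\theta^{-1}$ is a semisimple element of $G(\A)$. The cocharacter $\theta\lambda\theta^{-1}$ is the grading by the weights of its eigenvalues, so it factors through $G_{\Q_\ell}$ for each $\ell\neq p$.

Two cocharacters of $G$ which split the same filtration are conjugate under the unipotent radical $U$ of the associated parabolic. So $\theta\in U(\A)$. Since $U(\Q)$ is dense in $U(\A)$, we may take $g_0=g'\theta$.
\end{proof}

\subsection{Reduction of motives}

Let $\calM$ be the Tannakian category of numerical motives over $k$ generated by abelian varieties. We need the following results.

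\begin{thm}[\cite{O1,O2,Mi1,Mi2}]\label{thm:input}\
\begin{enumerate}
\item For abelian varieties over finite fields the Tate conjecture holds, and homological and numerical equivalence agree. In particular $\calM$ has an $\A$-adic realization and a crystalline realization.
\item If an abelian variety over $\bar K$ has good reduction, then each of its Hodge classes specializes, in all these realizations, to the class of one algebraic cycle with rational coefficients.
\end{enumerate}
\end{thm}

Part (1) follows from \cite{O2} by \cite{Mi2}. Part (2) is proved in \cite{O1} over $\bar\Q$, and the general case reduces to this one. Indeed, a mod $p$ point of a normal integral model of a Hodge type Shimura variety has a lift over $\bar\Q$, and its tensors do not depend on the lift \cite[\S1.3]{KMS}.

\subsubsection{}\label{sssec:P}
Let $P$ be the Frobenius torus of the subcategory $\langle B_0,\Q(1)\rangle\subset\calM$; see \cite{Mi1}. Its character group is the group generated by the Frobenius eigenvalues, modulo torsion. It splits over a CM field and acts on every object of the subcategory.

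The weights and the slopes define elements $\lambda\in X_*(P)$ and $\nu\in d^{-1}X_*(P)$. Both are fixed by $\Gamma_p=\mathrm{Gal}(\bar\Q_p/\Q_p)$. If $\iota$ denotes complex conjugation, then $\nu+\iota\nu=\lambda$.

An object of $\calM$ whose slopes are all zero is a sum of copies of the unit object $\mathbf 1$. Indeed its Frobenius eigenvalues are roots of unity, so this follows from Theorem \ref{thm:input}(1).

\subsubsection{}\label{sssec:R}
Through $h$, every representation of $G$ becomes a Hodge structure in the tensor category generated by $V_1$ and $\Q(1)$. By Theorem \ref{thm:input}, reduction gives a tensor functor
$$R:\Rep G\to\langle B_0,\Q(1)\rangle,\qquad R(V)=V_0\oplus h^1(B_0)\oplus V_2.$$
Its $\A$-adic realization is $W\mapsto W\otimes\A$. Each $u(w)$ is an automorphism of $R(V)$, and $N_0$ is a morphism $R(V)\to R(V)(-1)$.

Let $\omega$ be a fiber functor on $\langle B_0,\Q(1)\rangle$ over a field $\Omega$ of characteristic $0$. Suppose we are given an isomorphism of $\omega\circ R$ with the forgetful functor. Then $(u,N_0)$ yields a Weil--Deligne representation $(r,N)$ with values in $\tilde G_\Omega$.

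If $\Omega$ is algebraically closed, such data exist, and the resulting representations form a single $G(\Omega)$-conjugacy class $\calC(\Omega)$. By construction this class is stable under $\mathrm{Aut}(\Omega)$.

\begin{prop}\label{prop:geometric}
For every prime $\ell$, the $\ell$-adic Weil--Deligne representation of $A$ at $v$ lies in $\calC(\bar\Q_\ell)$.
\end{prop}

\begin{proof}
For $\ell\neq p$ this is Proposition \ref{prop:boundary}(2).

Let $(r_p,N_p)$ be the representation for $\ell=p$. It preserves the weight filtration, whose graded pieces have distinct Frobenius weights. So $r_p$ is conjugate to its associated graded. The $p$-adic comparison isomorphism respects Hodge tensors \cite{Bl}. Hence by Proposition \ref{prop:boundary}(3) we may assume that $r_p=r$ for some $(r,N)\in\calC(\bar\Q_p)$.

Let $\mathfrak g=\bigoplus\mathfrak g_i$ be the grading of $\mathrm{Lie}\,G$ by Frobenius weights. Both $N$ and $N_p$ lie in the subspace $\mathfrak n\subset\mathfrak g_{-2}$ on which $W_K$ acts by $q^\alpha$. Both induce isomorphisms $V_2\to V_0$; for $N_p$ see \cite{CI}.

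For any $N'\in\mathfrak n$ with this property, $\mathrm{ad}\,N'$ maps $\mathrm{End}(V)_0$ onto $\mathrm{End}(V)_{-2}$. The same is true for the direct summand $\mathfrak g$, and for its $W_K$-isotypic parts. So the orbit of $N'$ under $Z_G(r)$ is open in $\mathfrak n$. There is only one open orbit.
\end{proof}

Conjugation by the weight cocharacter rescales $N$ and fixes $r$. Hence every model lies in $\calC$, and Theorem \ref{thm:B}(3) follows.

\section{Models over totally real fields}

In this section we allow $G$ to be any connected reductive subgroup of $\GSp(V)$ containing the Mumford--Tate group. The results of \S2 remain true for such a group.

\subsection{Lifting filtrations}

\subsubsection{}\label{sssec:H}
If $B=0$, then Proposition \ref{prop:boundary} already gives a strict model over $\Q$. We therefore assume that $B\neq0$.

Let $L=Z_G(\lambda)$, and let $H$ be the smallest normal $\Q$-subgroup of $L$ through which $h$ factors. It is connected and reductive. It acts trivially on $V_0$, and so by duality it acts through $c$ on $V_2$. Thus $H\subset\GSp(V_1)$. By minimality, $h$ is nontrivial on every $\Q$-simple factor of $H^{\mathrm{ad}}$. So $(H,h)$ defines a Shimura datum of Hodge type, and $B$ is the point $[h,1]$ of its Shimura variety. Let $\mu$ be the Hodge cocharacter.

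The functor $R$ factors through a functor $R_H$ on $\Rep H$. Its crystalline realization gives $\mathbb D=H^1_{\mathrm{cris}}(B_0)[1/p]$ an $H$-structure, whose class $[b]$ lies in $B(H,\mu)$ \cite[\S1.3]{KMS}.

By an \emph{admissible filtration} we mean a weakly admissible filtration on $\mathbb D\otimes K'$, with $K'/\brQ$ finite, which is defined by an $H$-conjugate of $\mu$.

\begin{prop}\label{prop:lift}
Let $\mathrm{Fil}$ be an admissible filtration. Then there exist an abelian variety $B'$ with good reduction over a finite extension of $\brQ$, an isomorphism $V_1\cong H^1(B'(\C),\Q)$, and a quasi-isogeny $B_0\to B_0'$, such that:
\begin{enumerate}
\item The Hodge filtration of $B'$ corresponds to $\mathrm{Fil}$.
\item The composite
$$V_1\otimes\A\cong H^1(B_0',\A)\cong H^1(B_0,\A)=V_1\otimes\A$$
is an element $g_1$ in the closure of $H(\Q)$ in $H(\A)$, and $c(g_1)\in\Q^\times$.
\end{enumerate}
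\end{prop}

\begin{proof}
Choose a parahoric subgroup $\mathrm K_p\subset H(\Q_p)$, and let $\mathcal S$ be the local Shimura variety for $(H,b,\mu)$ at this level. Isogeny classes on Hodge type Shimura varieties admit a uniformization by integral local Shimura varieties, with no restriction on $H_{\Q_p}$. This is proved in \cite{DHKZ}, extending \cite{PR,GLX}.

On generic fibers it gives morphisms $\mathcal S\to\Sh^{\mathrm{an}}_{\mathrm K_p\mathrm K^p}$, compatible as $\mathrm K^p$ varies. The abelian variety $B_y$ at the image of a classical point $y$ comes with a quasi-isogeny from $B_0$ to its reduction. This quasi-isogeny respects the tensors and the prime-to-$p$ level structures, and it respects polarizations up to $\Q^\times$. The period map sends $y$ to the Hodge filtration of $B_y$. One of these points is $B$ itself, with the identity quasi-isogeny.

Choose an isomorphism $V_1\cong H^1(B_y(\C),\Q)$ respecting the tensors. The composite in (2) is then an element $g_y\in H(\A)$ with rational multiplier. Its class in $\mathrm K^p\backslash H(\A)/H(\Q)$ depends only on the geometric connected component of $\Sh_{\mathrm K_p\mathrm K^p}$ containing the image of $y$. So this class defines a locally constant function on $\mathcal S_{\C_p}$.

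If two classical points have the same period, then the quasi-isogeny between their reductions lifts. Hence the function takes the same value at both. The period map is \'etale, and its image is geometrically connected by Gleason--Louren\c co \cite{GL}. It follows that the function is constant. So $g_y\in\mathrm K^pH(\Q)$ for all $y$ and all $\mathrm K^p$.

Finally, by \cite{CF}, every admissible filtration is the period of a classical point.
\end{proof}

\begin{cor}\label{cor:invariant}
If some admissible filtration is stable under $u(W_K)$, then $\rho$ has a strict model over $\Q$.
\end{cor}

\begin{proof}
Take $B'$ and $g_1$ as in Proposition \ref{prop:lift}. By \cite[Theorem 3.15]{BO}, the quasi-isogenies $u(w)$ lift to $B'$. So $r(w)=g_1^{-1}u(w)g_1$ is rational on $V_1$.

The element $g_1$ acts by $1$ on $V_0$ and by $c(g_1)$ on $V_2$. Hence $r(w)$ is rational on all of $V$, and $g_1^{-1}N_0g_1=c(g_1)N_0$. Now take $g=g_0g_1$ and $N=c(g_0)^{-1}N_0$.
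\end{proof}

\subsubsection{}\label{sssec:ordinary}
Suppose that $d=1$, so that $B_0$ is ordinary. The Hodge filtration of $B$ is opposite to the slope filtration. Splitting both by one maximal torus of $H$, we see that $\nu$ is conjugate to $\mu$.

Hence the slope $1$ part of $\mathbb D$ defines an admissible filtration, and it is stable under all quasi-isogenies of $B_0$. This proves the second assertion of Theorem \ref{thm:B}(1).

\subsection{Semistable reduction}

We now assume that $\rho$ has values in $G(\A)$ and that $A$ is semistable at $v$. Then $u$ is unramified. Put $s=u(\sigma)$, a semisimple element of $\mathrm{Aut}^\otimes(R)(\Q)$.

\begin{prop}\label{prop:semistable}
The representation $\rho$ has a strict model over $\Q$ in each of the following cases.
\begin{enumerate}
\item $G_{\Q_p}$ is quasi-split.
\item The geometric class of Frobenius contains an element $s_0\in G(\Q_p)$ whose centralizer is connected.
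\end{enumerate}
\end{prop}

\begin{proof}
Let $I=\mathrm{Aut}^\otimes(R_H)$, and let $J\subset I$ be the identity component of the subgroup commuting with $s$. For $\ell\neq p$, the Tate conjecture gives $I_{\Q_\ell}=Z_H(P)$. Since $P$ lies in the Zariski closure of the powers of $s$, we have $J_{\Q_\ell}=Z_H(s)^\circ$.

A maximal torus of $G_{\bar\Q_\ell}$ containing $s$ contains the image of $\lambda$, so it lies in $L$. It therefore contains a maximal torus of the normal subgroup $H$. Thus $J$ is reductive, and has the same rank as $H$. Choose a maximal torus $T\subset J_{\Q_p}$ which is elliptic.

\emph{Step 1: Transferring $T$.} A fiber functor over $\bar\Q_p$, together with a trivialization of its composite with $R_H$, gives an embedding $T_{\bar\Q_p}\to H_{\bar\Q_p}$. These embeddings form a Galois stable conjugacy class. We claim that one of them is defined over $\Q_p$.

In case (1) the groups $L_{\Q_p}$ and $H_{\Q_p}$ are quasi-split, and the claim is \cite[Corollary 2.2]{Ko1}.

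In case (2), the same construction applied to $R$ gives a Galois stable class of embeddings $j:\mathrm{Aut}^\otimes(R)\to G$ over $\bar\Q_p$. Choose $j$ with $j(s)=s_0$. Each Galois conjugate of $j$ is then its conjugate by an element of $Z=Z_G(s_0)$. Since $Z$ centralizes $j(P)$, the cocharacter $j\circ\lambda$ is defined over $\Q_p$. After conjugating $j$ and $s_0$ by an element of $G(\Q_p)$, we may assume that it equals $\lambda$.

Now $Z\subset L$, and $j$ is $L$-conjugate to an embedding obtained from $R_H$. The group $L$ acts on $H$ by inner automorphisms, so $j|_T$ lies in the required class. Moreover $j(J)=(Z\cap H)^\circ$ is normal in the connected reductive group $Z$. So $j:J\to(Z\cap H)^\circ$ is an inner twisting. Elliptic tori transfer to inner forms \cite[\S10]{Ko3}, and the claim follows.

\emph{Step 2: Constructing a filtration.} We regard $T$ as a maximal torus of $H_{\Q_p}$. The $T$-equivariant trivializations of the crystalline realization of $R_H$ form a $T$-torsor over $\brQ$, which is trivial by Steinberg's theorem. In such a trivialization $b$ commutes with $T$, so $b\in T(\brQ)$.

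There is a cocharacter $\mu_T\in X_*(T)$ which is conjugate to $\mu$ and whose $\Gamma_p$-average is the Newton cocharacter $\nu_b$. For quasi-split $H_{\Q_p}$ this is \cite[Corollary 1.1.17]{KMS}, which applies to any maximal torus of the $\sigma$-centralizer of a class in $B(H,\mu)$ with $\mu$ minuscule. In general, transfer $T$ to the quasi-split inner form $H^*$. The Newton point and the Kottwitz invariant of $b$ can be computed in $T$. So the image of $b$ lies in $B(H^*,\mu)$, and the quasi-split case applies.

By \cite[Proposition 1.21]{RZ}, the filtration defined by $\mu_T$ is weakly admissible. It is stable under $s$, because $s$ commutes with $T$. We conclude by Corollary \ref{cor:invariant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The condition in (2) is clearly necessary.

For the remaining assertions, consider the abelian variety $A\otimes\mathcal O_F$. Its cohomology is $V\otimes F$, which we polarize by the trace form. Let $G'\subset\Res_{F/\Q}G_F$ be the subgroup on which $c$ has values in $\mathbb G_m$. As $c\circ\mu=\mathrm{id}$, the kernel of $c$ is connected on every maximal torus of $G$. It is therefore connected on every connected reductive subgroup of maximal rank. So $G'$ is connected, and so is the centralizer of Frobenius in $G'$ in case (2).

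In case (1), $G'_{\Q_p}$ is quasi-split. In case (2), the given points over the fields $F_{\mathfrak p}$ all have multiplier $q^{-1}$. They therefore define a point of $G'(\Q_p)$ in the class of Frobenius.

Proposition \ref{prop:semistable} gives a strict model over $\Q$ with values in $G'$. This is a strict model of $\rho$ over $F$.
\end{proof}

\section{Models over CM fields}

From now on $G$ is again the Mumford--Tate group.

\subsection{Construction of fiber functors}

\begin{prop}\label{prop:fiber}
Let $F$ be a CM field with $2d\mid[F_{\mathfrak p}:\Q_p]$ for all $\mathfrak p|p$. Then $\langle B_0,\Q(1)\rangle$ has a fiber functor $\omega$ over $F$ such that $\omega\otimes_F\A_F$ is isomorphic to the $\A_F$-adic realization.
\end{prop}

\begin{proof}
Let $S=\Res_{F/\Q}P_F$. A cocharacter of $S$ is a family $\eta=(\eta_\varsigma)$ of elements of $X_*(P)$, indexed by the embeddings $\varsigma:F\to\bar\Q$. We look for $\eta$ such that
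$$\eta_\varsigma+\iota\eta_{\iota\varsigma}=\lambda\ \text{ for all }\varsigma,\qquad
\sum_{\varsigma\in O}\eta_\varsigma=|O|\nu\ \text{ for all $\Gamma_p$-orbits }O,$$
with each $\eta_\varsigma$ in $\Z d\nu+\Z\lambda$.

If $\iota O\neq O$, put $\eta_\varsigma=|O|\nu$ for one $\varsigma\in O$ and $\eta_\varsigma=0$ for the others. If $\iota O=O$, choose a set of representatives for $O/\iota$. Put $\eta_\varsigma=\frac12|O|\nu$ for one representative and $\eta_\varsigma=0$ for the others. In both cases, define the remaining entries by the first equation. The second equation then follows from $\nu+\iota\nu=\lambda$.

Thus $\eta+\iota\eta$ is the diagonal image of $\lambda$, and the $\Gamma_p$-average of $\eta$ is the diagonal image of $\nu$. The torus $S$ splits over a CM field. Hence $\eta$ turns each representation of $S$ into a Hodge structure in the tensor category generated by CM abelian varieties.

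These abelian varieties have potentially good reduction. By Theorem \ref{thm:input} we obtain a tensor functor $\Rep S\to\calM$. By the Shimura--Taniyama formula its Newton cocharacter is the $\Gamma_p$-average of $\eta$, which is $\nu$.

Let $\mathcal O$ be the image of the regular representation $\Q[S]$. It is the algebra of functions on an $S$-torsor in $\calM$. The $\A$-adic realization of this torsor is trivial, by the comparison between Betti and \'etale cohomology.

For $W$ in $\langle B_0,\Q(1)\rangle$, the action of $P$ on $W$ gives an $F$-linear action of $S$ on $W\otimes F$, compatible with tensor products. Consider the twist
$$W'=(W\otimes F\otimes\mathcal O)^S.$$
After extending coefficients, this is the sum of the objects $(W\otimes F)_\chi\otimes\mathcal O_{-\chi}$ for $\chi\in X^*(S)$. Each of these has slope $\langle\chi,\nu\rangle-\langle\chi,\nu\rangle=0$.

By \S\ref{sssec:P}, $W'$ is a sum of copies of $\mathbf 1$. Hence $\omega(W)=\Hom(\mathbf 1,W')$ is a fiber functor over $F$. The trivialization of the torsor identifies $\omega(W)\otimes_F\A_F$ with the $\A$-adic realization of $W\otimes F$.
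\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Let $\xi\in H^1(F,G)$ be the class of the fiber functor $\omega\circ R$. By Proposition \ref{prop:fiber} it is trivial over $\A_F$. It is also trivial at the infinite places, since these are complex.

Twisting by $\xi$, we may identify $\omega\circ R$ with the forgetful functor. Then \S\ref{sssec:R} gives a pair $(r,N)$ over $F$. The isomorphism of Proposition \ref{prop:fiber} gives $g_1\in G(\A_F)$ with $g_1^{-1}u(w)g_1=r(w)$. Since $N_0$ is a morphism from $R(V)$ to $R(V)(-1)$, we have $g_1^{-1}N_0g_1=c(g_1)N$. So $(r,\,c(g_0)^{-1}N,\,g_0g_1)$ is a model.
\end{proof}

\subsection{Removing the twist}

Let $e$ be a common multiple of the orders of the finite subgroups of $\GL_{2\dim A}(\Z)$. Every maximal torus of $G$, over any field, splits over a Galois extension of degree dividing $e$. We write $\ker^1$ for the everywhere locally trivial classes in $H^1$.

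\begin{lemma}\label{lem:restriction}
Let $D$ be a torus over a $p$-adic field or a number field $F$. Suppose that $D$ is split by a Galois extension $\tilde F/F$ of degree dividing $e$. Let $F'/F$ have degree divisible by $e$. Then restriction to $F'$ kills $H^1(F,D)$ in the local case, and $\ker^1(F,D)$ in the global case.
\end{lemma}

\begin{proof}
By Tate duality and Poitou--Tate duality, it suffices to show that corestriction kills $H^1(F',X^*(D))$ in the local case, and the locally trivial classes in $H^2(F',X^*(D))$ in the global case.

Both groups vanish for a split torus. So any such class is inflated from $\mathrm{Gal}(\tilde FF'/F')=\mathrm{Gal}(\tilde F/F_0)$, where $F_0=\tilde F\cap F'$. It is thus the restriction of a class $x$ over $F_0$ which is killed by $[\tilde F:F_0]$. Its corestriction to $F_0$ is $[F':F_0]x$. This is zero, because $[\tilde F:F_0]$ divides $[F':F_0]$.
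\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
For $i=0,1,2$ let $n_i=2\,(2\dim A)!\,e^i$ and $F_i=\Q(\mu_{p^{n_i}-1})$. These fields form a tower of CM fields, and $p$ has local degree $n_i$ in $F_i$. In particular $e$ divides both the local degree above $p$ and the global degree of $F_{i+1}/F_i$.

Since $2d\mid n_0$, Theorem \ref{thm:B}(2) gives a class $\xi\in H^1(F_0,G)$. Its localization at a place above $p$ comes from an elliptic maximal torus \cite[Lemma 10.2]{Ko3}. By Lemma \ref{lem:restriction}, the restriction of $\xi$ to $F_1$ therefore lies in $\ker^1(F_1,G)$.

Choose a $z$-extension of $G$ which splits over a Galois extension of degree dividing $e$, and let $D$ be its abelianization. There is a bijection $\ker^1(F_1,G)\cong\ker^1(F_1,D)$, compatible with restriction \cite[\S4.3]{Ko2}. Applying the lemma again, we find that $\xi$ is trivial over $F_2$. So we may take $n=n_2$. The case $d=1$ was treated in \S\ref{sssec:ordinary}.
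\end{proof}

\subsection{Failure of the local-global principle}\label{ssec:example}

\subsubsection{}
Let $E=\Q$ and $p=7$. Let $A_1$ be the curve $y^2=x^3+7x+49$, with $j$-invariant $6912/193$, and let $A_2=X_0(11)$.

The curve $A_1$ has potentially good reduction at $7$. Inertia acts through a cyclic group of order $4$, on which Frobenius acts by inversion. Hence $u(W_K)$ spans the quaternion algebra $\mathbb B$ ramified at $7$ and $\infty$. The curve $A_2$ has good ordinary reduction at $7$. Its Frobenius generates $K_2=\Q(\sqrt{-6})$, in which $7$ splits.

Neither curve has complex multiplication, and they are not geometrically isogenous. So for $A=A_1\times A_2$ we have
$$\tilde G=G=\GL_2\times_{\mathbb G_m}\GL_2,\qquad d=2.$$
Note that $H^1(F,G)$ is trivial for all $F$. The field $\Q(i)$ has local degree $2$ at $7$, so it splits $\mathbb B$. Hence the class $\calC$ has a point over $\Q(i)$.

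\begin{prop}
This representation $\rho$ has no model over an imaginary quadratic field.
\end{prop}

\begin{proof}
Suppose that $(r,N,g)$ is a model over such a field $F$, and put $a=N_{F/\Q}\,c(g)\in\A^\times$. Let $W_i=H^1(A_i(\C),\Q)$, with symplectic form $\psi_i$.

Through $r$, the space $W_1\otimes F$ is a free $\mathbb B$-module of rank $1$. The form $\mathrm{Tr}_{F/\Q}\psi_1$ is alternating and induces the canonical involution on $\mathbb B$. So it can be written as $\mathrm{Trd}(x\delta\bar y)$ with $\bar\delta=-\delta$.

For $\ell\ne p$ we have $\mathbb B\otimes\Q_\ell=\mathrm{End}(W_1\otimes\Q_\ell)$. By Morita equivalence the form corresponds to a binary quadratic form over $\Q_\ell$ of determinant $\mathrm{Nrd}\,\delta$. On the other hand, $g$ identifies this quadratic form with $\mathrm{Tr}(c(g)^{-1}x^2)$ on $F\otimes\Q_\ell$. Hence
$$a\in\mathrm{disc}(F)\,\mathrm{Nrd}(\delta)\,\A^{\times2},\qquad\text{where }\ \mathrm{disc}(F)\,\mathrm{Nrd}(\delta)<0.$$

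Now consider $A_2$. By \S\ref{sssec:ordinary}, the symplectic $K_2$-module $W_2\otimes\A$ is isomorphic to $K_2\otimes\A$ with the form $\mathrm{Tr}(\beta x\bar y)$, for some imaginary $\beta\in K_2^\times$. Through $r$, the space $W_2\otimes F$ is isomorphic to $K_2\otimes F$ with the form $\mathrm{Tr}(f\beta x\bar y)$, for some $f\in F^\times$.

In these coordinates $g$ is multiplication by a unit of $K_2\otimes\A_F$. So $c(g)$ lies in $F^\times N_{K_2F/F}(K_2\otimes\A_F)^\times$. Therefore
$$a\in\Q_{>0}\,N_{K_2/\Q}(K_2\otimes\A)^\times.$$

Comparing the two formulas gives a negative rational number which is a local norm from $K_2$ at every $\ell\neq p$. It is also a local norm at $p$, which splits in $K_2$. It is not a norm at $\infty$. This contradicts the product formula.
\end{proof}

\section{Models for $1$-motives}

\subsection{Reduction to the abelian part}

\subsubsection{}
Let $\mathsf M$ be a $1$-motive over $E$ whose abelian part is $A$. For example, $\mathsf M$ may be a semi-abelian variety. Put $\mathsf V=H^1(\mathsf M,\Q)$. Its graded pieces are $Y'$, $V$ and $X'(-1)$, where $Y'$ and $X'$ are trivial Hodge structures.

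Let $\mathsf G$ be the Mumford--Tate group of $\mathsf V$. We split the weight filtration by a rational cocharacter of $\mathsf G$, so that $\mathsf G=\mathsf U\rtimes G$ with $\mathsf U$ unipotent.

After a finite extension of $E$, the Galois action factors through $\mathsf G$ \cite{Br}. We assume this, and write $\rho_{\mathsf M}:W_K\to\mathsf G(\A)$ for the local representation. Definition \ref{def:model} applies to $\rho_{\mathsf M}$ without change.

\begin{thm}
The representation $\rho_{\mathsf M}$ has a model over a number field $F$ if and only if $\rho$ has one. The same holds for strict models. In particular, the existence statements of Theorem \ref{thm:A} and Theorem \ref{thm:B}(1) hold for $\mathsf M$, under the same hypotheses on $A$.
\end{thm}

\begin{proof}
One implication follows by projecting to $G$. For the other, apply Lemma \ref{lem:raynaud} to $\mathsf M$. By functoriality, the resulting spaces fit into exact sequences
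$$0\to Y'\to\mathsf V_0\to V_0\to0,\qquad 0\to V_2\to\mathsf V_2\to X'(-1)\to0.$$
The monodromy map $\mathsf N_0:\mathsf V_2\to\mathsf V_0$ induces the isomorphism $N_0:V_2\to V_0$. Hence
$$\mathsf V_0=Y'\oplus\mathsf N_0(V_2),\qquad\mathsf V_2=V_2\oplus\mathsf N_0^{-1}(Y').$$
These decompositions are stable under $W_K$, and they split the weight filtration of $\mathsf V\otimes\A$. So there are an automorphism $\theta$ of $\mathsf V\otimes\A$ which induces the identity on graded pieces, and a $\Q$-linear map $N':X'(-1)\to Y'$, such that
$$\theta^{-1}\rho_{\mathsf M}(w)\theta=\exp(t(w)N')\rho(w).$$

We claim that $\theta\in\mathsf U(\A)$. Fix $\ell\neq p$, and let $(\mathsf r,\mathsf N)$ be the $\ell$-adic Weil--Deligne representation of $\mathsf M$, with values in $\mathsf G$. Call a splitting of the weight filtration \emph{good} if it is stable under $\mathsf r$ and the component of $\mathsf N$ of degree $-1$ vanishes. The splitting defined by $\theta$ is good.

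Let $\mathfrak e_i=\mathrm{gr}_i\,\mathrm{End}(\mathsf V\otimes\Q_\ell)$. Then $\mathfrak e_{-2}^{W_K}=0$. The space $\mathfrak e_{-1}$ is a sum of copies of $V(1)\otimes\Q_\ell$. So $N_0$ induces a bijection
$$\mathfrak e_{-1}^{W_K}\xrightarrow{\ \sim\ }\mathfrak e_{-1}(-1)^{W_K}.$$
Injectivity of this map, together with $\mathfrak e_{-2}^{W_K}=0$, shows that a good splitting is unique.

On the other hand, $\mathsf r$ is semisimple, so a $\mathsf U(\Q_\ell)$-conjugate of it lies in the Levi subgroup $G$. The bijection above restricts to a bijection for the $G$-direct summand $\mathrm{gr}_{-1}\mathrm{Lie}\,\mathsf U$ of $\mathfrak e_{-1}$. Hence a further conjugation, by an element of $\mathsf U(\Q_\ell)$ commuting with $\mathsf r$, removes the component of $\mathsf N$ of degree $-1$. Thus the good splitting comes from $\mathsf U(\Q_\ell)$. This proves the claim, and it follows that $N'\in\mathrm{Lie}\,\mathsf U$.

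Now let $(r,N,g)$ be a model of $\rho$. We have $g^{-1}N'g=c(g)N'$ and $[N,N']=0$. Hence $(r,\,N+N',\,\theta g)$ is a model of $\rho_{\mathsf M}$. Since $\mathsf U(\Q)$ is dense in $\mathsf U(\A)$, it is strict if $(r,N,g)$ is.
\end{proof}

\end{document}
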